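\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EGZ}{\mathrm{EGZ}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Counting score sequences for every schedule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A schedule sorts players into divisions and prescribes how many games
  two players play, depending only on their divisions. We determine the
  generating function for the score sequences of an arbitrary schedule,
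  together with the joint distribution of all ties. The case of a single
  round robin contains the main theorem of Claesson, Dukes, Frankl\'in
  and Stef\'ansson. We then show that square roots of these series,
  multiplied by explicit factors, count self-complementary score
  sequences, score sequences of Coxeter tournaments, and degree
  sequences of graphs. In particular, we obtain an exact generating
  function for the number of graphical sequences and prove two
  conjectures of Stockmeyer. We also find the asymptotic number of score
  sequences of every connected schedule.
\end{abstract}

\section{Introduction}\label{sec-intro}

In the 1920s MacMahon studied the possible final standings of a round
robin, and then those of a chess tournament~\cite{MacMahon}. Counting in
half points, a game of chess amounts to two games without draws. Other
competitions have several divisions. In a match between two teams, for
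instance, each player meets all members of the other team and none of
their own.

All of these are described by a loopless multigraph $G$ on a set $V$ of
players, with one edge for each game. An outcome is an orientation of
$G$, and its \emph{score vector} is the vector of out-degrees. For
$U\subseteq V$ we write $s(U)=\sum_{a\in U}s_a$. We let $e(U)$ be the
number of edges inside $U$, and $e(U,U')$ the number of edges between
disjoint sets $U$ and $U'$. Landau's criterion for tournaments extends as
follows.

\begin{theorem}[Hakimi~\cite{Hakimi}]\label{hakimi}
  A vector $s\in\ZZ^V$ is a score vector of $G$ if and only if
  $s(U)\geq e(U)$ for all $U\subseteq V$, with equality for $U=V$.
\end{theorem}

A \emph{schedule} is a symmetric $r\times r$ matrix $M=(m_{ij})$ of
nonnegative integers. For $\bn=(n_1,\dots,n_r)$, let $G_\bn$ have $n_i$
vertices in \emph{division} $i$, and $m_{ij}$ edges between any two
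distinct vertices from divisions $i$ and $j$. Put
\[
  N_i=\sum_j m_{ij}n_j,\qquad g=\gcd(n_1,\dots,n_r).
\]
The vertices of division $i$ have degree $\delta_i=N_i-m_{ii}$, and there
are $e_\bn=\frac12\sum_i n_i\delta_i$ edges. A \emph{score sequence} is a
score vector that has been sorted within each division. Equivalently, it
is an orbit of score vectors under
$\Sym(\bn)=\Sym(n_1)\times\dots\times\Sym(n_r)$, and we may regard it as
an $r$-tuple of multisets. Let $S_\bn$ be the set of score sequences of
$G_\bn$.

Thus $M=(1)$ gives ordinary tournaments and $M=(2)$ gives chess
tournaments. The schedule
$\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$ gives
bipartite tournaments, whose score sequences encode the possible sorted
row and column sums of a binary matrix. Every loopless multigraph occurs
as some $G_{(1,\dots,1)}$.

For $M=(1)$ the counting problem was solved by Claesson, Dukes,
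Frankl\'in and Stef\'ansson~\cite{CDFS}. Let $\EGZ_n$, named for
Erd\H{o}s, Ginzburg and Ziv, be the set of multisets of $n$ elements of
$\ZZ_n$ with sum $\binom n2$. Write $|s|_j$ for the multiplicity of $j$
in a multiset $s$. Their main theorem is the identity
\begin{equation}\label{cdfs}
  \sum_{n\geq1}\sum_{s\in S_n}\sum_{j=0}^{n-1}y^{|s|_j}x^n
  =\Biggl(\,\sum_{n\geq1}\sum_{s\in\EGZ_n}y^{|s|_0}x^n\Biggr)
   \sum_{n\geq0}|S_n|x^n ,
\end{equation}
whose case $y=1$ had been conjectured by Hanna. Kolesnik~\cite{Kolesnik}
deduced the asymptotics of $|S_n|$ from it. Bassan, Donderwinkel and
Kolesnik~\cite{BDK1} gave a short proof for $y=1$, and suggested
generalized permutahedra and Coxeter permutahedra as further targets.
Related work on zonotopes and quivers is discussed at the end of
Section~\ref{sec-proofs}.

We extend \eqref{cdfs} to every schedule, and from the multiplicity of
one score to the multiplicities of all of them. The \emph{weight}
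$\wt(s)$ of an $r$-tuple of multisets is the monomial with one factor
$t_{i,k}$ for each value that occurs exactly $k\geq1$ times in the $i$th
multiset. Let
\[
  S_\bn(t)=\sum_{s\in S_\bn}\wt(s),\qquad
  S(x,t)=\sum_\bn S_\bn(t)x^\bn,\qquad
  S(x)=\sum_\bn|S_\bn|x^\bn,
\]
where $x^\bn=x_1^{n_1}\cdots x_r^{n_r}$. For the bipartite schedule,
$S_{(2,1)}$ consists of $(0,0\,|\,2)$, $(0,1\,|\,1)$ and $(1,1\,|\,0)$,
so that $S_{(2,1)}(t)=(2t_{1,2}+t_{1,1}^2)\,t_{2,1}$.

Call $\bn\neq0$ \emph{proper} if $N_i>0$ whenever $n_i>0$. For proper
$\bn$, let $\EGZ_\bn$ be the set of $r$-tuples of multisets in which the
$i$th multiset consists of $n_i$ elements of $\ZZ_{N_i}$, and the sum of
all the elements is $e_\bn$ modulo $g$. This makes sense because $g$
divides each $N_i$. In the bipartite case $\EGZ_{(2,2)}$ has the five
members
\[
  (0,0\,|\,0,0),\;(0,0\,|\,1,1),\;(0,1\,|\,0,1),\;
  (1,1\,|\,0,0),\;(1,1\,|\,1,1).
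\]
Let $\EGZ_\bn(t)$ be the total weight of $\EGZ_\bn$, and let $\tau(G)$ be
the number of spanning trees of $G$. Our main theorem
(Theorem~\ref{main}) says that, for proper $\bn$,
\[
  [x^\bn]\log S(x,t)
  =\frac{g\,\tau(G_\bn)}{\prod_iN_i^{n_i}}\,\EGZ_\bn(t).
\]
Here and below, an unspecified product over $i$ runs over the nonempty
divisions.

A companion bijection (Theorem~\ref{factor}) lets us use the main theorem
on problems where the total score is not fixed. One of them is to count
the degree sequences of simple graphs on $n$ vertices (A004251 in the
OEIS~\cite{OEIS}). Their generating function turns out to be
\begin{equation}\label{graphs}
  \frac{\alpha+\alpha^{-1}+\beta+\beta^{-1}}{4}\,W(x)
  =1+x+2x^2+4x^3+11x^4+31x^5+102x^6+\cdots,
\end{equation}
where $\alpha=(1-4x)^{1/4}$, $\beta=\bigl((1-2x)/(1+2x)\bigr)^{1/4}$ and,
with $\varphi$ denoting Euler's function,
\[
  W(x)=\exp\Biggl(\,\sum_{n\geq1}\frac{x^n}{2n^2}
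  \sum_{d\mid n}\varphi(n/d)\binom{2d}{d}\Biggr).
\]
Balister, Donderwinkel, Groenland, Johnston and Scott~\cite{BDGJS} proved
that these numbers are asymptotic to a constant times $4^n/n^{3/4}$.
Bassan, Donderwinkel and Kolesnik~\cite{BDK2} identified the constant by
showing that $W(x)^2$ counts certain random walk bridges. As far as we
know, the exact formula \eqref{graphs} is new.

In the same way we count the score sequences of Coxeter tournaments of
types $\mathsf B$, $\mathsf C$ and $\mathsf D$
(Corollary~\ref{coxeter}), and the self-complementary score sequences of
any schedule (Corollary~\ref{selfcomp}). For ordinary tournaments,
Stockmeyer~\cite{Stockmeyer} conjectured that the self-complementary
score sequences number $\Theta(2^n/n^{3/4})$, and that so do the strong
ones among them. Corollary~\ref{stockmeyer} proves both conjectures, with
the constants.

\section{The main theorem and a companion bijection}\label{sec-main}

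Let $H_i(z)=1+\sum_{k\geq1}t_{i,k}z^k$, and for proper $\bn$ let
$\theta(\bn)=\tau(G_\bn)/\prod_iN_i^{n_i}$.

\begin{theorem}\label{main}
  For every schedule,
  \[
    S(x,t)=\exp\Biggl(\,\sum_{\bn\ \mathrm{proper}}
    \gcd(\bn)\,\theta(\bn)\,\EGZ_\bn(t)\,x^\bn\Biggr)
    \prod_{i:\,m_{ii}=0}H_i(x_i).
  \]
\end{theorem}

Two special cases are worth noting at once. First, if all $n_i\leq1$,
then $g=1$ and $|\EGZ_\bn|=\prod_iN_i$. The coefficient of
$x_1\cdots x_r$ therefore says that a multigraph has as many score
vectors as spanning forests, which is a theorem of
Stanley~\cite{Stanley80}.

Second, if $M=(1)$, then $\theta(n)=1/n^2$ by Cayley's formula, and so
\[
  S(x,t)=\exp\Biggl(\,\sum_{n\geq1}\EGZ_n(t)\frac{x^n}{n}\Biggr).
\]
Apply the derivation
$x\,\partial/\partial x+\sum_k(y^k-1)\,\partial/\partial t_{1,k}$ and
then set all $t_{1,k}=1$. This sends $\wt(s)x^n$ to
$\sum_{j=0}^{n-1}y^{|s|_j}x^n$. Since $\EGZ_n$ is invariant under
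translation, every $j$ contributes the same amount to the sum over
$\EGZ_n$, and we recover \eqref{cdfs}.

We turn to the bijection, which is defined for any loopless multigraph
$G$. For $s\in\ZZ^V$ let
\[
  f_s(U)=s(U)-e(U).
\]
We call $f_s(V)$ the \emph{excess} of $s$. The \emph{complement} of $s$
is given by $\bar s_a=\deg a-s_a$. Counting the edges that meet $U$ shows
that
\begin{equation}\label{complement}
  f_{\bar s}(U)=f_s(V\setminus U)-f_s(V).
\end{equation}
We say that $s$ is \emph{admissible} if $0\leq s_a\leq\deg a$ for all
$a$. It is \emph{deficient} if its entries are nonnegative and $V$ is the
only minimizer of $f_s$. The empty vector is deficient. A deficient
vector satisfies $s_a<\deg a$, because $f_s(V\setminus\{a\})>f_s(V)$.

Suppose that $V=X\sqcup Y$, and that $u$ and $v$ are integer vectors on
the induced subgraphs $G[X]$ and $G[Y]$. Extending a definition
from~\cite{CDFS}, let the \emph{direct sum} $u\oplus v$ have entries
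$u_a$ for $a\in X$ and $v_a+e(\{a\},X)$ for $a\in Y$. In other words, $Y$
wins all its games against $X$. This operation is associative, we have
$\overline{u\oplus v}=\bar v\oplus\bar u$, and
\begin{equation}\label{additive}
  \begin{aligned}
    f_{u\oplus v}(U)&=f_u(U)&&\text{for }U\subseteq X,\\
    f_{u\oplus v}(X\cup U)&=f_u(X)+f_v(U)&&\text{for }U\subseteq Y.
  \end{aligned}
\end{equation}
In particular the excess is additive.

The function $f_s$ is submodular:
$f_s(U)+f_s(U')\geq f_s(U\cap U')+f_s(U\cup U')$. Its minimizers are
therefore closed under union and intersection. Let $X$ be the smallest
minimizer, let $X\sqcup Y$ be the largest, and let $Z$ be the rest of
$V$. There are unique vectors $u$, $v$, $w$ on $X$, $Y$, $Z$ with
$s=u\oplus v\oplus w$, and we define
\[
  \Phi(s)=(u,v,\bar w).
\]
For example, take $s=(0,0,3,3,3,6,6)$ on $K_7$. The values of $f_s$ on
the nonempty prefixes are $0,-1,0,0,-1,0,0$. Hence
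$s=(0,0)\oplus(1,1,1)\oplus(1,1)$ and
$\Phi(s)=\bigl((0,0),(1,1,1),(0,0)\bigr)$.

Given a schedule, we use the word \emph{sequence} for any
$\Sym(\bn)$-orbit of vectors on $G_\bn$. Let $A(x,q)$ and $D(x,q)$ be
the generating functions for admissible and deficient sequences, with $q$
marking the excess. The first of these is explicit. Writing $[n,\delta]_q$
for the Gaussian coefficient $\binom{n+\delta}{n}_q$, we have
\[
  A(x,q)=\sum_\bn q^{-e_\bn}x^\bn\prod_i[n_i,\delta_i]_q .
\]

\begin{theorem}\label{factor}
  The map $\Phi$ is a bijection from the admissible vectors of $G$ to the
  triples $(u,v,u')$ on ordered partitions $V=X\sqcup Y\sqcup Z$, with
  empty parts allowed, such that $u$ and $u'$ are deficient and $v$ is a
  score vector. For every schedule,
  \[
    A(x,q)=D(x,q)\,S(x)\,D(x,1/q).
  \]
  In particular, if $\eps=\pm1$, then $1/D(x,\eps)$ equals
  \[
    R_\eps(x):=\sqrt{S(x)/A(x,\eps)}.
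  \]
\end{theorem}

All roots of power series are taken with constant term $1$. Splitting a
set at the extreme minimizers of a submodular function is the idea behind
the Dulmage--Mendelsohn decomposition~\cite{DM}. The resulting identity
is an analogue of the Wiener--Hopf factorization for random
walks~\cite{Spitzer}, where symmetry also produces a square root. A
square root of that kind appears in the asymptotic constant
of~\cite{BDGJS}.

\section{Proofs of the two theorems}\label{sec-proofs}

The proofs in \cite{CDFS} and \cite{BDK1} use cyclic shifts. We prove
Theorem~\ref{main} by comparing fixed points instead. Define $p_{i,\ell}$
by $H_i(z)=\exp\bigl(\sum_{\ell\geq1}p_{i,\ell}z^\ell/\ell\bigr)$. For
$\sigma\in\Sym(\bn)$, let $p_\sigma$ be the product with one factor
$p_{i,\ell}$ for each $\ell$-cycle of $\sigma$ in division $i$. Write
$\bn!=n_1!\cdots n_r!$. We start with a standard weighted form of
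Burnside's lemma.

\begin{lemma}\label{burnside}
  Let $\Omega$ be a finite $\Sym(\bn)$-invariant set of functions on the
  vertices of $G_\bn$, and let $\Omega^\sigma$ be the subset fixed by
  $\sigma$. The total weight of the orbits in $\Omega$ is
  $\frac1{\bn!}\sum_\sigma p_\sigma|\Omega^\sigma|$.
\end{lemma}

\begin{proof}
  By the cycle index formula, the average of $p_\sigma$ over the
  permutations of $k$ vertices of division $i$ is $t_{i,k}$. The
  stabilizer of $s\in\Omega$ is a product of such symmetric groups, so
  the average of $p_\sigma$ over it is $\wt(s)$. Hence the pairs
  $(s,\sigma)$ with $s$ in a given orbit and $\sigma$ fixing $s$
  contribute $\bn!\,\wt(s)$ to the sum.
\end{proof}

The next result is due to Stanley~\cite{Stanley91} for $y=0$; see Ardila,
Beck and McWhirter~\cite{ABM} for the general case. It comes from cutting
the zonotope into half-open parallelepipeds, one for each independent
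subfamily.

\begin{proposition}\label{zonotope}
  Let $\Lambda\subseteq\ZZ^k$ be a lattice of full rank, let
  $z_1,\dots,z_l\in\Lambda$, and let $y\in\ZZ^k$. The number of points of
  $\Lambda$ in $y+\sum_j[0,z_j]$ is
  $\sum_F\,[\Lambda\cap\RR F:\ZZ F]$, where $F$ runs over the linearly
  independent subfamilies of $(z_j)$ for which $y+\RR F$ meets $\Lambda$.
\end{proposition}

Let $\sigma$ be an automorphism of a nonempty multigraph $G$, viewed as a
permutation of $V$. Let $g_\sigma$ be the greatest common divisor of its
cycle lengths. The multigraph $G/\sigma$ has the cycles $c$ of $\sigma$
as its vertices, with $e(c,c')$ edges between distinct cycles $c$ and
$c'$. Put
\[
  \kappa(G,\sigma)=
  \begin{cases}
    g_\sigma\,\tau(G/\sigma)\big/\prod_c|c|&\text{if }g_\sigma\mid e(V),\\
    0&\text{otherwise.}
  \end{cases}
\]
For complete graphs, the following lemma and its method of proof are due
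to Ardila, Supina and Vindas-Mel\'endez~\cite{ASV}.

\begin{lemma}\label{fixed}
  The number of score vectors of $G$ fixed by $\sigma$ is
  \[
    \sum_\pi\prod_{B\in\pi}\kappa\bigl(G[B],\sigma|_B\bigr),
  \]
  where $\pi$ runs over the partitions of $V$ into $\sigma$-invariant
  blocks.
\end{lemma}

\begin{proof}
  By Theorem~\ref{hakimi}, the score vectors are the integer points of
  the zonotope $\mathcal Z=\sum[\be_a,\be_b]$, which has one segment for
  each edge $ab$. The map $s\mapsto(s(c))_c$ identifies the
  $\sigma$-fixed integer vectors with $\Lambda=\bigoplus_c|c|\ZZ$, and it
  sends $\mathcal Z$ onto
  \[
    \mathcal Z'=\sum_ce(c)\be_c+\sum_{\{c,c'\}}e(c,c')\,[\be_c,\be_{c'}].
  \]
  If a fixed vector $s$ has the same image as some $z\in\mathcal Z$, then
  $s$ is the average of $z$ under the powers of $\sigma$, and so
  $s\in\mathcal Z$. It thus suffices to count $\mathcal Z'\cap\Lambda$.

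  Each vertex of $c$ has the same number of edges to $c'$, so $|c|$
  divides $e(c,c')$. Proposition~\ref{zonotope} therefore applies, with
  generators $e(c,c')(\be_c-\be_{c'})\in\Lambda$ and with
  $y\equiv\sum_ce(c)\be_c$ modulo $\Lambda$. An independent family $F$ is
  a forest on the set of cycles, using only pairs with $e(c,c')>0$. Its
  components determine a partition $\pi$, and $\RR F$ consists of the
  vectors with sum zero on each component. Both the condition on
  $y+\RR F$ and the index factor over the components, so we may assume
  that $F$ is a spanning tree.

  The coordinate sums of the points of $\Lambda$ are the multiples of
  $g_\sigma$, and the coordinate sum of $y$ is congruent to $e(V)$ modulo
  $g_\sigma$. Thus $y+\RR F$ meets $\Lambda$ exactly when
  $g_\sigma\mid e(V)$. Let $K$ be the lattice of integer vectors with sum
  zero. Then $K+\Lambda$ has index $g_\sigma$ in the integer lattice,
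  whence
  \[
    [K:K\cap\Lambda]=[K+\Lambda:\Lambda]=\frac1{g_\sigma}\prod_c|c|,
    \qquad\text{while}\qquad
    [K:\ZZ F]=\prod_{cc'\in F}e(c,c').
  \]
  The index in Proposition~\ref{zonotope} is the second number divided by
  the first. Summing over spanning trees gives $\kappa(G,\sigma)$.
\end{proof}

\begin{lemma}\label{trees}
  Let $\bn$ be proper, and let $\sigma\in\Sym(\bn)$ have $k_i$ cycles in
  division~$i$. Then
  \[
    \frac{\tau(G_\bn/\sigma)}{\prod_c|c|}=\theta(\bn)\prod_iN_i^{k_i}.
  \]
\end{lemma}

\begin{proof}
  Restrict the Laplacian of $G_\bn$ to the $\sigma$-invariant functions.
  Its matrix is the Laplacian of $G_\bn/\sigma$ with row $c$ divided by
  $|c|$. By the matrix-tree theorem, the principal minors obtained by
  deleting one row and column add up to
  $|V|\,\tau(G_\bn/\sigma)/\prod_c|c|$. This is also the product of the
  eigenvalues after one zero has been removed.

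  The functions that are constant on each division form an invariant
  subspace. It contains the constants, which account for the removed
  zero, and it does not depend on $\sigma$. A complement is the direct
  sum over $i$ of the spaces of $\sigma$-invariant functions that are
  supported on division $i$ and have sum zero. The $i$th space has
  dimension $k_i-1$, and the Laplacian acts on it as the scalar
  $\delta_i+m_{ii}=N_i$. Hence the left-hand side, divided by
  $\prod_iN_i^{k_i}$, is independent of $\sigma$. For the identity
  permutation this quotient is $\theta(\bn)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Lemmas~\ref{burnside} and~\ref{fixed} express $\bn!\,S_\bn(t)$ as a sum
  over the set partitions of $V$ with a division-preserving permutation
  chosen on each block. The summand is a product over the blocks. By the
  exponential formula for $r$ sorts of labels,
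  \begin{equation}\label{logS}
    [x^\bn]\log S(x,t)
    =\frac1{\bn!}\sum_{\sigma\in\Sym(\bn)}p_\sigma\,\kappa(G_\bn,\sigma)
    \qquad(\bn\neq0).
  \end{equation}

  Suppose that $\bn$ is proper. Let $\Omega$ be the set of functions that
  give each vertex of division $i$ a value in $\ZZ_{N_i}$, with total
  $e_\bn$ modulo $g$. Its orbits are the members of $\EGZ_\bn$. A
  $\sigma$-fixed function is a choice of one value $z_c$ for each cycle,
  and these choices form a group of order $\prod_iN_i^{k_i}$. Since
  $g_\sigma$ divides $g$, the homomorphism $(z_c)\mapsto\sum_c|c|z_c$ to
  $\ZZ_g$ has image $g_\sigma\ZZ_g$, of order $g/g_\sigma$. Consequently
  $|\Omega^\sigma|=(g_\sigma/g)\prod_iN_i^{k_i}$ if
  $g_\sigma\mid e_\bn$, and $\Omega^\sigma$ is empty otherwise. By
  Lemma~\ref{trees},
  \[
    \kappa(G_\bn,\sigma)=g\,\theta(\bn)\,|\Omega^\sigma|.
  \]
  A second use of Lemma~\ref{burnside} turns \eqref{logS} into
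  $g\,\theta(\bn)\,\EGZ_\bn(t)$.

  If $\bn\neq0$ is not proper, then some nonempty division $i$ has
  $N_i=0$. Its vertices are isolated and $m_{ii}=0$. So $G_\bn/\sigma$ is
  disconnected unless this division is all of $V$ and $\sigma$ is a
  single cycle, in which case $\kappa=1$. For each $i$ with $m_{ii}=0$
  these terms add up to $\sum_{n\geq1}p_{i,n}x_i^n/n=\log H_i(x_i)$.
\end{proof}

The coefficients are easily made explicit. Lemma~\ref{trees}, with one
cycle in each nonempty division, gives
\begin{equation}\label{theta}
  \theta(\bn)=\frac{1}{\prod_in_iN_i}\sum_T\prod_{ij\in T}m_{ij}n_in_j,
\end{equation}
where $T$ runs over the trees on the set of nonempty divisions. In
particular $\theta(d\bn)=\theta(\bn)/d^2$. For proper $\bn$ let
\[
  b_\bn=\theta(\bn)\prod_i\binom{N_i+n_i-1}{n_i}.
\]

\begin{corollary}\label{explicit}
  Write $\log S(x)=\sum_{\bn\neq0}\lambda_\bn x^\bn$. If $\bn$ is proper,
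  then
  \[
    \lambda_\bn=\sum_{d\mid g}(-1)^{2e_\bn/d}\,
    \frac{\varphi(d)}{d^2}\,b_{\bn/d}.
  \]
  Otherwise $\lambda_\bn=1/n_i$ if $i$ is the only nonempty division, and
  $\lambda_\bn=0$ if there are several.
\end{corollary}

\begin{proof}
  We impose the congruence in the definition of $\EGZ_\bn$ by averaging
  over the $g$th roots of unity. A root $\zeta$ of order $d$ contributes
  \[
    \zeta^{-e_\bn}\prod_i\,[z^{n_i}]\prod_{j=0}^{N_i-1}\frac1{1-\zeta^jz}
    =\zeta^{-e_\bn}\prod_i\,[z^{n_i}]\,(1-z^d)^{-N_i/d}
    =\zeta^{-e_\bn}\frac{b_{\bn/d}}{\theta(\bn/d)}
  \]
  to $g\,|\EGZ_\bn|$. (If $\theta(\bn)=0$ there is nothing to prove.)
  Since $d$ divides $2e_\bn$, we have $\zeta^{-e_\bn}=(-1)^{2e_\bn/d}$.
  Now apply Theorem~\ref{main} with all $t_{i,k}=1$.
\end{proof}

For the bipartite schedule, $\theta(a,b)=1/(ab)$ when $a,b\geq1$, and all
the signs are positive. The proper and improper terms combine into
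\begin{equation}\label{bipartite}
  S(x_1,x_2)=\exp\Biggl(\,\sum_{(a,b)\neq(0,0)}\frac{x_1^ax_2^b}{(a+b)^2}
  \sum_{d\mid\gcd(a,b)}\varphi(d)\binom{(a+b)/d}{a/d}^{2}\Biggr).
\end{equation}
Vandermonde's identity shows that $S(x,x)=W(x)^2$ for this schedule.

Two more lemmas lead to Theorem~\ref{factor}.

\begin{lemma}\label{local}
  Let $s=u\oplus v$ on $X\sqcup Y$. Then $X$ minimizes $f_s$ if and only
  if $X$ minimizes $f_u$ and $f_v\geq0$. When this holds, $X$ is the
  smallest minimizer if and only if it is the only minimizer of $f_u$,
  and it is the largest if and only if $\emptyset$ is the only minimizer
  of $f_v$.
\end{lemma}

\begin{proof}
  By \eqref{additive}, the first two conditions say that no subset and no
  superset of $X$ has a smaller value of $f_s$. For any $U$ this gives
  \[
    f_s(U)\geq f_s(U\cap X)+f_s(U\cup X)-f_s(X)\geq f_s(X).
  \]
  The converse is clear. The rest follows from \eqref{additive}, since
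  the smallest minimizer lies inside $X$ and the largest contains $X$.
\end{proof}

For an integer $h\geq-1$, let $A^h(G)$ be the set of integer vectors with
$0\leq s_a\leq\deg a+h$ for all $a$. Let $P^h(G)$ be the set of
$s\in A^h(G)$ with $f_s\geq0$.

\begin{lemma}\label{first-step}
  The map $(u,s')\mapsto u\oplus s'$ is a bijection onto $A^h(G)$ from
  the pairs in which $u$ is deficient on some $X\subseteq V$ and
  $s'\in P^h(G-X)$.
\end{lemma}

\begin{proof}
  Let $s=u\oplus s'$. For $a\notin X$, the bound $s_a\leq\deg_Ga+h$ is
  equivalent to $s'_a\leq\deg_{G-X}a+h$. For $a\in X$ it is automatic
  when $u$ is deficient. So the map takes values in $A^h(G)$. By
  Lemma~\ref{local}, $X$ is the smallest minimizer of $f_s$, and hence
  the map is injective. Conversely, split any $s\in A^h(G)$ at the
  smallest minimizer. The same lemma shows that $u$ is deficient and
  $f_{s'}\geq0$, and the latter implies $s'_a\geq0$.
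\end{proof}

\begin{proof}[Proof of Theorem~\ref{factor}]
  In view of Lemma~\ref{first-step} with $h=0$, it remains to split a
  vector $s'\in P^0(G-X)$. The minimum of $f_{s'}$ is $0$, and by
  \eqref{additive} its largest minimizer is the set $Y$ in the definition
  of $\Phi$. Write $s'=v\oplus w$. Then $f_v\geq0$ and $f_v(Y)=0$, so $v$
  is a score vector by Theorem~\ref{hakimi}. Moreover, $\bar w$ has
  nonnegative entries and $\emptyset$ is the only minimizer of $f_w$. By
  \eqref{complement}, this says exactly that $\bar w$ is deficient.

  Conversely, let $v$ be a score vector and let $\bar w$ be deficient. By
  Lemma~\ref{local}, $Y$ is the largest minimizer of $f_{v\oplus w}$, and
  the minimum is $0$. The entries of $v\oplus w$ are at most the degrees,
  so $v\oplus w\in P^0(G-X)$. Thus $\Phi$ is a bijection.

  For $G=G_\bn$ the bijection commutes with $\Sym(\bn)$. An orbit of
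  triples is the same thing as a triple of sequences whose size vectors
  add up to $\bn$. The excess is additive, and by \eqref{complement} it
  changes sign under complementation. This gives the factorization, and
  $q=\eps$ gives the last claim.
\end{proof}

Theorem~\ref{main} has relatives in Donaldson--Thomas theory. Konvalinka,
Reineke and Tewari~\cite{KRT} and Reineke, Rhoades and Tewari~\cite{RRT}
showed that the orbits of lattice points in trimmed graphical zonotopes
are counted by invariants of symmetric quivers. Explicit formulas for
these invariants appear in~\cite{PSS}. Mauri, Migliorini and
Pagaria~\cite{MMP} studied the permutation representation on the interior
lattice points of a graphical zonotope. P\u{a}durariu and Toda~\cite{PT}
decomposed the K-theory of categories generated by the dominant weights
in such polytopes. It seems likely that the unweighted
Corollary~\ref{explicit} could also be reached through these results. We
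have not seen Theorem~\ref{main} stated, and our proof does not use them.

\section{The square root formulas}\label{sec-roots}

By Corollary~\ref{explicit}, the series $R_\eps$ is explicit for every
schedule. Each formula in this section multiplies such a series by a
series that counts unrestricted candidates. Let
\[
  Q(x,q)=\sum_\bn x^\bn\prod_i[n_i,\delta_i]_q
\]
count the admissible sequences by their sum. Recall that
$[n,\delta]_{-1}$ is $0$ if $n$ and $\delta$ are both odd, and is
$\binom{\lfloor n/2\rfloor+\lfloor\delta/2\rfloor}{\lfloor n/2\rfloor}$
otherwise. For $M=(1)$, with $\alpha$ and $\beta$ as in \eqref{graphs},
this gives
\begin{equation}\label{simple}
  \begin{aligned}
    A(x,1)=Q(x,1)&=1+\sum_{n\geq1}\binom{2n-1}{n}x^n
      =\frac{1+\alpha^{-2}}2,\\
    Q(x,-1)&=1+\sum_{n\geq1}\binom{n-1}{\lfloor n/2\rfloor}x^n
      =\frac{1+\beta^{-2}}2.
  \end{aligned}
\end{equation}

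A sequence is \emph{self-complementary} if it equals its complement as a
tuple of multisets. Let $\SC(x)$ be the generating function for
self-complementary score sequences, and write $x^2=(x_1^2,\dots,x_r^2)$.

\begin{corollary}\label{selfcomp}
  For every schedule, $\SC(x)=Q(x,-1)\,R_1(x^2)$. For ordinary
  tournaments,
  \[
    \SC(x)=\bigl(1+xC(x^2)\bigr)
    \sqrt{\frac{S(x^2)}2\biggl(1+\frac1{\sqrt{1-4x^2}}\biggr)},
  \]
  where $C(z)=2/(1+\sqrt{1-4z})$ is the Catalan series.
\end{corollary}

\begin{proof}
  There are $[n,\delta]_{-1}$ multisets of $n$ elements of
  $\{0,\dots,\delta\}$ that are invariant under $j\mapsto\delta-j$, as
  one sees by choosing the lower half. So $Q(x,-1)$ counts the
  self-complementary admissible sequences. If $\Phi(s)=(u,v,u')$, then
  $\bar s=u'\oplus\bar v\oplus\bar u$, and $\bar v$ is a score vector.
  Hence $\Phi(\bar s)=(u',\bar v,u)$. It follows that $s$ is
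  self-complementary if and only if $u=u'$ and $v=\bar v$ as sequences.
  Thus $Q(x,-1)=D(x^2,1)\,\SC(x)$, which is the first formula. For
  $M=(1)$, \eqref{simple} gives $Q(x,-1)=(1+xC(x^2))A(x^2,1)$, and the
  second formula follows.
\end{proof}

Kolesnik and Sanchez~\cite{KS} introduced tournaments on a root system,
and their score vectors were characterized in~\cite{KMP}. In an
\emph{$m$-fold Coxeter tournament}, $m$ games are played on each positive
root $\gamma$, and each game contributes $\pm\gamma/2$ to the score
vector. By a score sequence we mean a Weyl group orbit of score vectors.
Type $\mathsf A_{n-1}$ is the schedule $M=(m)$ with $n$ players. For this
schedule put
\[
  P^h_\eps(x)=R_\eps(x)\Biggl(1+\sum_{n\geq1}
  \eps^{m\binom n2}\,[n,\,m(n-1)+h]_\eps\,x^n\Biggr),
  \qquad E^h=\frac{P^h_1+P^h_{-1}}2 .
\]

\begin{corollary}\label{coxeter}
  Let $m\geq1$ and $n\geq2$. The numbers of score sequences of $m$-fold
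  Coxeter tournaments of types $\mathsf B_n$, $\mathsf C_n$ and
  $\mathsf D_n$ are the coefficients of $x^n$ in
  \[
    P_1^{\lfloor m/2\rfloor},\qquad E^m\qquad\text{and}\qquad E^0+E^{-1},
  \]
  respectively. Here the superscripts are values of $h$.
\end{corollary}

\begin{proof}
  By Lemma~\ref{first-step} and Theorem~\ref{factor}, $P^h_\eps$ counts
  the sequences in $P^h(G_n)$ with $\eps$ marking the excess. So $E^h$
  counts those of even excess.

  Let $\rho$ be half the sum of the positive roots. By Weyl's formula,
  the irreducible character of highest weight $m\rho$ is
  $\prod_{\gamma>0}\sum_{j=0}^me^{(j-m/2)\gamma}$. The score vectors are
  therefore its weights. These are the points in the convex hull of the
  orbit of $m\rho$ that differ from $m\rho$ by an element of the root
  lattice~\cite[Chapter~10]{Hall}.

  In the three types we have $m\rho=(m(n-1)+h,\dots,m+h,h)$ with $h=m/2$,
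  $m$ and $0$, respectively. Its orbit consists of all its signed
  permutations. (In type $\mathsf D$ this is because one coordinate is
  zero.) A point $\mu$ with $\mu_1\geq\dots\geq\mu_n\geq0$ thus lies in
  the hull if and only if its partial sums are at most those of $m\rho$.
  Put $s_j=m(n-1)+h-\mu_j$, so that $s_j-m(j-1)=(m\rho-\mu)_j$. This
  matches such points of the hull in $m\rho+\ZZ^n$ with the sequences in
  $P^{\lfloor h\rfloor}(G_n)$, and the excess of $s$ is the coordinate
  sum of $m\rho-\mu$.

  The root lattice is $\ZZ^n$ in type $\mathsf B$, and it consists of the
  integer vectors of even sum in types $\mathsf C$ and $\mathsf D$. This
  settles the first two types. In type $\mathsf D$, the signed
  permutations of a weight $\mu$ are all weights. They form two orbits if
  $\mu_n\geq1$ and one orbit otherwise. Finally, $\mu_n\geq1$ means that
  $s\in P^{-1}(G_n)$.
\end{proof}

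For $m=1$ and $n=2,3,4,5$ the numbers are $2,6,19,64$ in type
$\mathsf B$, then $2,8,26,81$ in type $\mathsf C$, and $1,4,14,44$ in
type $\mathsf D$.

Our third application is to degree sequences. The \emph{double cover}
$\widetilde G$ of $G$ has vertices $a^+$ and $a^-$ for each $a\in V$. For
$a\neq b$ it has as many edges between $a^+$ and $b^-$ as $G$ has between
$a$ and $b$, and it has no other edges. For an admissible vector $s$ of
$G$, let $\tilde s$ have the entry $s_a$ at $a^+$ and the entry
$\bar s_a$ at $a^-$. Call $s$ \emph{fractional} if $\tilde s$ is a score
vector of $\widetilde G$. The following lemma is a form of a theorem of
Fulkerson, Hoffman and McAndrew~\cite{FHM}, and we include the short
proof.

\begin{lemma}\label{fhm}
  Suppose that any two vertex-disjoint odd cycles of $G$ are joined by an
  edge. Then $s$ is the degree vector of a spanning subgraph of $G$ if
  and only if $s$ is fractional and $s(V)$ is even.
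\end{lemma}

\begin{proof}
  Orient $\widetilde G$ with $z_{ab}$ edges directed from $a^+$ to $b^-$.
  The score vector is $\tilde s$ exactly when the matrix $(z_{ab})$ has
  row sums $s$ and column sums $s$. Taking the adjacency matrix of a
  subgraph proves necessity.

  For sufficiency, give the pair $\{a,b\}$ the multiplicity
  $(z_{ab}+z_{ba})/2$. The degrees are then correct. The pairs with
  nonintegral multiplicity form a simple graph $O$ with even degrees, and
  $O$ has an even number of edges because $s(V)$ is even. Along an Euler
  tour of each component, alternately add and subtract $1/2$. A tour of
  even length changes no degree. A tour of odd length changes only the
  degree of its first vertex, by $\pm1$, and we are free to choose both
  the vertex and the sign. Pair up the components with an odd number of
  edges. Each contains an odd cycle, so the two members of a pair are
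  joined by an edge $ab$ of $G$. The multiplicity of $\{a,b\}$ is an
  integer, and it can be changed by $1$ in at least one direction. Do so,
  and compensate by starting the two tours at $a$ and $b$.
\end{proof}

The hypothesis holds for all $G_\bn$ if $m_{ij}>0$ whenever $i\neq j$. So
it covers simple graphs, multigraphs of bounded multiplicity, and
multipartite graphs. We do not have a formula for degree sequences when
the hypothesis fails. Let $\widetilde A$, $\widetilde D$ and
$\widetilde R_\eps$ be the series of the schedule
$\widetilde M=\bigl(\begin{smallmatrix}0&M\\M&0\end{smallmatrix}\bigr)$,
with both sets of $r$ variables put equal to $x$.

\begin{corollary}\label{degrees}
  Suppose that every $G_\bn$ satisfies the hypothesis of
  Lemma~\ref{fhm}. Then the generating function for the degree sequences
  of spanning subgraphs of the $G_\bn$ is
  \[
    \tfrac12\bigl(Q(x,1)\widetilde R_1(x)
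    +Q(x,-1)\widetilde R_{-1}(x)\bigr).
  \]
  For simple graphs this is the series \eqref{graphs}.
\end{corollary}

\begin{proof}
  Let $\iota$ be the automorphism of $\widetilde G$ that exchanges $a^+$
  and $a^-$ for all $a$. The vectors $\tilde s$ are exactly the
  admissible vectors of $\widetilde G$ that $\iota$ sends to their
  complement. Let $\Phi(\tilde s)=(u,v,u')$ on $X\sqcup Y\sqcup Z$. The
  map $\Phi$ commutes with $\iota$, and complementation turns $(u,v,u')$
  into $(u',\bar v,u)$. The symmetry of $\tilde s$ is therefore
  equivalent to
  \[
    Z=\iota X,\qquad Y=\iota Y,\qquad u'=u\circ\iota,\qquad
    \bar v=v\circ\iota.
  \]
  In other words, there is a partition $V=I\sqcup J\sqcup K$ with
  $X=I^+\cup J^-$ and $Y=K^+\cup K^-$, and $v=\widetilde{s'}$ for a
  fractional vector $s'$ of $G[K]$. So $s\mapsto(u,s')$ is a bijection
  from admissible vectors to pairs made of a deficient vector on
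  $I^+\cup J^-$ and a fractional vector on $K$. It commutes with
  $\Sym(\bn)$. As $I$ and $J$ are disjoint, $\widetilde G[X]$ is a graph
  of the schedule $\widetilde M$, with $e(I,J)$ edges.

  Reading off the entries of $\tilde s$ on $I^+$, $J^-$ and $K^+$ gives
  \[
    s(V)=u(I^+)+\sum_{a\in J}\deg a-u(J^-)+s'(K)+e(J,K).
  \]
  Here $\sum_{a\in J}\deg a=2e(J)+e(I,J)+e(J,K)$. Modulo $2$, then,
  $s(V)$ is $s'(K)$ plus the excess of $u$. If $F(x,q)$ counts the
  fractional sequences by their sum, we conclude that
  $Q(x,\eps)=\widetilde D(x,\eps)F(x,\eps)$. Hence
  $F(x,\eps)=Q(x,\eps)\widetilde R_\eps(x)$, and Lemma~\ref{fhm} gives
  the first claim.

  For $M=(1)$ the schedule $\widetilde M$ is bipartite, and its score
  sequences are counted by $W(x)^2$ according to \eqref{bipartite}. Also,
  $\widetilde A(x,\eps)=\sum_{a,b}\eps^{ab}[a,b]_\eps^2\,x^{a+b}$. By
  Vandermonde's identity,
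  \[
    \widetilde A(x,1)=\sum_{n\geq0}\binom{2n}nx^n=\alpha^{-2},\qquad
    \widetilde A(x,-1)=(1+2x)\sum_{k\geq0}\binom{2k}kx^{2k}=\beta^{-2}.
  \]
  Thus $\widetilde R_1=\alpha W$ and $\widetilde R_{-1}=\beta W$.
  Together with \eqref{simple}, this gives \eqref{graphs}.
\end{proof}

\section{The number of sequences}\label{sec-numbers}

Write $|\bn|=n_1+\dots+n_r$. Differentiating Corollary~\ref{explicit}
gives a version of Hanna's recursion for every schedule:
\[
  |\bn|\,|S_\bn|=\sum_{0\neq\bk\leq\bn}|\bk|\,\lambda_\bk\,|S_{\bn-\bk}|.
\]
The same device computes $W(x)$. Thus \eqref{graphs} yields the numbers
of graphical sequences of all lengths up to $n$ in $O(n^2)$ arithmetic
operations, without the three-parameter recursion used in~\cite{BDGJS}.

We finish with asymptotics. The score sequence of an ordinary tournament
is \emph{strong} if it is nonempty and is not a direct sum of two
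nonempty score sequences.

\begin{corollary}\label{stockmeyer}
  Let $M=(1)$. The number of self-complementary score sequences of length
  $n$ is asymptotic to
  \[
    \frac{2^{1/4}\sqrt{S(1/4)}}{\Gamma(1/4)}\cdot\frac{2^n}{n^{3/4}},
  \]
  and the proportion of them that are strong tends to $1/S(1/4)$.
\end{corollary}

\begin{proof}
  By Corollary~\ref{explicit}, $\log S(z)$ is
  $\sum_{n\geq1}\binom{2n}nz^n/(2n^2)$ plus a series that converges for
  $|z|<1/2$. Applying $z\,d/dz$ twice to the first sum gives
  $((1-4z)^{-1/2}-1)/2$. So $\log S$ continues analytically to the disc
  $|z|<1/2$ slit along $[1/4,1/2)$, and it has a finite limit at $1/4$.
  The function $A(z,1)=(1+(1-4z)^{-1/2})/2$ has positive real part on
  this domain. Hence $\sqrt{S(z)A(z,1)}$ is analytic there, and as
  $z\to1/4$ it is asymptotic to $\sqrt{S(1/4)/2}\,(1-4z)^{-1/4}$. The
  transfer theorem of Flajolet and Odlyzko~\cite{FO} gives
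  \[
    [z^k]\sqrt{S(z)A(z,1)}\sim
    \frac{\sqrt{S(1/4)/2}}{\Gamma(1/4)}\cdot\frac{4^k}{k^{3/4}}.
  \]
  By Corollary~\ref{selfcomp}, this is the first claim for $n=2k$. For
  $n=2k+1$ there is an extra factor $C(z)$, which tends to $2$.

  Every score sequence is uniquely a direct sum of strong
  ones~\cite{CDFS}. A self-complementary one can therefore be written in
  exactly one way as $u\oplus v\oplus\bar u$, where $u$ is a score
  sequence and $v$ is either empty or strong and self-complementary. The
  sequences $v$ are thus counted by $\SC(x)/S(x^2)$, and the same
  analysis applies.
\end{proof}

The two constants are approximately $0.387$ and $0.719$. The second
agrees with Stockmeyer's observation that more than seventy percent of
these sequences appear to be strong. Applied to \eqref{graphs}, the same
argument recovers the estimate $W(1/4)\,4^{n-1}n^{-3/4}/\Gamma(1/4)$
of~\cite{BDGJS,BDK2}.

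Call a schedule $M\neq0$ \emph{connected} if the pairs $ij$ with
$m_{ij}>0$ form a connected graph on the divisions. The case $M=(1)$ of
our last result is Kolesnik's theorem~\cite{Kolesnik}. As there, the
reason is that one large term dominates the exponential.

\begin{theorem}\label{asymptotics}
  Fix a connected schedule and $\eta>0$. Let
  \[
    p_i=\frac{n_i}{n_i+N_i},\qquad
    \xi_i=p_i\prod_{j=1}^r(1-p_j)^{m_{ij}}.
  \]
  As $|\bn|\to\infty$ with all $n_i\geq\eta|\bn|$, the series $S(\xi)$
  converges and stays bounded, and
  \[
    |S_\bn|\sim S(\xi)\,\theta(\bn)\prod_{i=1}^r\binom{N_i+n_i-1}{n_i}.
  \]
\end{theorem}

\begin{proof}
  Implied constants, and the small constant $c>0$, which may change from
  line to line, depend only on $M$ and $\eta$. All $p_i$ and $\xi_i$ lie
  in a fixed compact subinterval of $(0,1)$. Put $n=|\bn|$, $\nu=2+r/2$
  and $a_\bk=\lambda_\bk\xi^\bk$. For a vector $\bk\neq0$ write
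  $k=|\bk|$ and $K_i=\sum_jm_{ij}k_j$, and set $b_\bk=0$ if $\bk$ is not
  proper.

  Since $M$ is symmetric, $\xi^\bk=\prod_{i=1}^rp_i^{k_i}(1-p_i)^{K_i}$.
  For proper $\bk$ this gives
  \begin{equation}\label{binomial}
    b_\bk\xi^\bk=\theta(\bk)\prod_{i:\,k_i>0}\frac{K_i}{k_i+K_i}\,
    \prod_{i=1}^r\Pr\bigl(\mathrm{Bin}(k_i+K_i,p_i)=k_i\bigr).
  \end{equation}
  The deviation of $k_i$ from the mean of the $i$th binomial variable is
  \[
    k_i-p_i(k_i+K_i)
    =p_i\sum_jm_{ij}n_j\Bigl(\frac{k_i}{n_i}-\frac{k_j}{n_j}\Bigr).
  \]
  These are linear forms in $\bk$. If they all vanish, then $k_i/n_i$ is
  independent of $i$: consider its maximum and use connectivity. By
  compactness, their squares add up to at least $c\Delta^2$, where
  $\Delta$ is the distance from $\bk$ to the line $\RR\bn$.

  We now use the standard bound
  \[
    \Pr\bigl(\mathrm{Bin}(L,p_i)=l\bigr)
    =O\bigl((L+1)^{-1/2}e^{-c(l-p_iL)^2/(L+1)}\bigr).
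  \]
  If $\Delta/k$ is below a suitable constant, then every $k_i$ has order
  $k$ and $\theta(\bk)=O(k^{-2})$ by \eqref{theta}. Therefore
  \[
    b_\bk\xi^\bk=O\bigl(k^{-\nu}e^{-c\Delta^2/k}\bigr).
  \]
  For the remaining $\bk$ the exponential factor absorbs any power of
  $k$, so this estimate holds for all $\bk$. In particular, for $d\geq2$
  we have $b_{\bk/d}\xi^\bk=O(\xi^{\bk-\bk/d})=O(e^{-ck})$. By
  Corollary~\ref{explicit}, $a_\bk=b_\bk\xi^\bk+O(e^{-ck})$, and hence
  \begin{equation}\label{tails}
    a_\bk=O(k^{-\nu}),\qquad
    \sum_{|\bk|=k}|a_\bk|=O\bigl(k^{-\nu+(r-1)/2}\bigr)=O(k^{-5/2}).
  \end{equation}
  So $\Sigma=\sum_\bk a_\bk$ converges absolutely, and $S(\xi)=e^\Sigma$
  is bounded. The local limit theorem applied to \eqref{binomial} shows
  that $a_\bn\sim b_\bn\xi^\bn$ has exact order $n^{-\nu}$, and that
  $a_{\bn-\bk}\sim a_\bn$ for each fixed $\bk$.

  We have $|S_\bn|\xi^\bn=\sum_{j\geq1}a^{*j}_\bn/j!$, where $a^{*j}_\bn$
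  is the sum of $a_{\bk_1}\cdots a_{\bk_j}$ over all decompositions
  $\bn=\bk_1+\dots+\bk_j$ into nonzero parts. Some part has size at least
  $n/j$, so \eqref{tails} gives
  \begin{equation}\label{dominate}
    a^{*j}_\bn/a_\bn
    =O\Bigl(j^{\nu+1}\bigl(\textstyle\sum_\bk|a_\bk|\bigr)^{j-1}\Bigr).
  \end{equation}
  Fix $j$ and $L$. By \eqref{tails}, the decompositions with two parts of
  size greater than $L$ contribute $O_j(n^{-\nu}L^{-3/2})$. For large
  $n$, each of the others has exactly one such part, which contributes
  the factor $(1+o(1))a_\bn$. Letting first $n$ and then $L$ tend to
  infinity, we get $a^{*j}_\bn/a_\bn=j\Sigma^{j-1}+o(1)$. The bound
  \eqref{dominate} allows us to sum over $j$, and so
  $|S_\bn|\xi^\bn/a_\bn=S(\xi)+o(1)$. Since $S(\xi)\geq1$, the theorem
  follows.
\end{proof}

For example, the number of possible pairs of sorted row sums and sorted
column sums of an $n\times n$ binary matrix is asymptotic to
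\[
  \frac{W(1/4)^2}{4\pi}\cdot\frac{16^n}{n^3}.
\]

\end{document}
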